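# On the control of an ideal gas by walls alone and its implications for entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that the impossibility of isothermal heat transfer makes the entropy of an ideal gas independent of volume and its free expansion reversible. The first claim is incorrect. It is replaced here by a complete determination of the states that a collisionless ideal gas can approach with no heat transfer at all. Elastic walls alone can approximate every rearrangement of the phase-space density allowed by Liouville's theorem. They can do so in arbitrarily short time, with convergence of the work, or else with arbitrarily slow pistons. In one dimension a single piston suffices. It follows that walls attain Gardner's bound on the extractable energy, and that adiabatic accessibility of equilibrium states is governed exactly by the classical, volume-dependent entropy. A free expansion can be undone by one piston with arbitrarily little work, but only by a process adapted to the time elapsed since the expansion.

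## 1. Introduction

An elastic wall exchanges work with a gas, but no heat. Whatever can be learned about entropy by moving such walls is therefore unaffected by doubts about how heat is transferred.

Doubts of this kind led Paglietti [1], [2] to conclude that the entropy of an ideal gas does not depend on volume. In [1] he also held that free expansion is reversible. Section 2 shows that the first conclusion is false, so it cannot be strengthened. The question behind it is nevertheless legitimate: which changes of state are possible if no heat is transferred? This paper answers it for a classical gas of non-interacting particles.

Liouville's theorem gives a necessary condition, on which Gardner [3] based his bound on the energy that can be extracted from a collisionless fluid. The sufficiency results known to us use forces that act in the bulk. Updike et al. [4] approximate Gardner's rearrangement by general Hamiltonian maps. Campisi [5] attains the bound, under an ergodic hypothesis, with a Hamiltonian tailored to the state. The closest result is due to Kazandjian, Pozzoli and Sigalotti [6]. They prove small-time approximate controllability in $L^r$ between equimeasurable densities, using $d+1$ controlled potentials on $\mathbb R^d$ or $2d$ on the torus. The shortcuts to adiabaticity for a box given in [7] and [8] also add a bulk term to the Hamiltonian. With a wall alone, particles from a point source can be stopped [9], and a quantum particle can be steered between states close to eigenstates [10].

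Here no bulk force is used. We also control the final energy, which convergence in $L^r$ does not do. This is the main difficulty, because a fast piston can give a large energy to a vanishing fraction of the particles.

Section 3 defines the processes and their limits. Section 4 shows that one piston can reverse the velocities of a gas, and Section 5 derives from this the exchange of any two phase-space cells. The main result, Eqs. (16) and (17), is obtained in Section 6 and extended to slow pistons in Section 7. Its consequences for entropy and free expansion are drawn in Section 8.

Several tools are borrowed. Approximation by permutations of cells goes back to Lax [11]. Ref. [6] uses it, and also uses a non-Hamiltonian map to run the free motion backward. Translation by a kick, a short flight and an opposite kick is a standard device of small-time control. The piston paths of Sections 4 and 7 are built from the square-root wall of [9].

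## 2. Assessment of the volume-independent expression for the entropy

For $N$ particles with constant heat capacity $C_V$, the expression proposed in [1] is

$$S=C_V\ln T. \tag{1}$$

The same paper accepts that $dQ=T\,dS$ in reversible processes, and its Section 5 uses reversible adiabatic expansions. In these, the first law gives

$$C_V\,dT=-NkT\,dV/V. \tag{2}$$

The temperature thus changes while $dS=0$, which contradicts Eq. (1). Conversely, Eq. (2) and constant-volume heating give the familiar expression

$$S=C_V\ln T+Nk\ln V+\text{const}, \tag{3}$$

with no isothermal heat transfer being involved.

Each of the three arguments in [1] fails at a definite point. The first evaluates $\partial S/\partial V$ along a quasi-static process with $dT=dQ=0$ and $dV\ne0$, which the first law forbids. The second applies to arbitrary processes the relation $C_V\,dT=T\,dS$, which holds at constant volume. The third applies the third law to a model for which $\int_0 C_V\,dT/T$ diverges.

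These remarks are elementary. What follows uses neither thermodynamic postulates nor a statistical formula for the entropy.

## 3. Wall processes and their limits

The particles have unit mass and move freely in the box $0<x_i<L_i$, $i=1,\dots,d$. The face $x_i=0$ is fixed. The opposite face is a piston, whose position is a positive, continuous, piecewise linear function of time. A collision with it changes $v_i$ into $2\dot L_i-v_i$.

If $d\ge2$, we may also insert thin fixed partitions along the midplanes, dividing the box into channels parallel to one axis. The piston of one channel may then move separately, and it returns to its place before the partitions are removed. A finite sequence of these operations is a *wall process*.

A *state* is a probability density $f(x,v)$ for which

$$\|f\|=\int(1+|v|^2)\,|f|\,dx\,dv \tag{4}$$

is finite. The unweighted norm is denoted by $\|f\|_1$. The internal energy is $U=\frac N2\int|v|^2f$, and its change in a wall process is the mean work done on the gas.

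Consider one axis. While $\dot L$ is constant, the comoving variables $y=x/L$ and $p=Lv-x\dot L$ describe free motion in a fixed unit interval, with time $\int dt/L^2$ (cf. [12]). This change of variables preserves area. Hence collisions are finite in number, and a wall process defines a measure-preserving bijection $\Phi:(x,v)\mapsto(x',v')$. Since $|p|$ changes only when $\dot L$ jumps, we have

$$L_{\rm final}|v'|\le L_{\rm initial}|v|+\sum L\,|\Delta\dot L|, \tag{5}$$

where the sum includes the start from rest and the final stop. Null sets are ignored throughout, and limits are taken along sequences.

We call a map $\Psi$ *admissible* if it is one-to-one, piecewise smooth and measure-preserving, and if for some constant $\beta$

$$|v'|\le\beta(1+|v|). \tag{6}$$

It transports $f$ into the function $\Psi f$, equal to $f\circ\Psi^{-1}$ on the image of $\Psi$ and zero elsewhere. Then $\|\Psi f\|\le(1+2\beta^2)\|f\|$. Every wall process is admissible.

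Suppose that admissible maps $\Psi_n$ converge almost everywhere to an admissible map $\Psi$, with a common $\beta$. Then

$$\|\Psi_nf-\Psi f\|\to0\quad\text{for every } f. \tag{7}$$

Indeed, the operators are uniformly bounded, so it suffices to consider the indicator of a bounded set $A$. Choose an open set $O\supset\Psi A$ whose measure exceeds that of $\Psi A$ by less than $\varepsilon$. The measure of the points of $A$ that $\Psi_n$ sends outside $O$ tends to zero. Since $\Psi_nA$ and $\Psi A$ have equal measure, their symmetric difference eventually has measure less than $3\varepsilon$. All these sets lie in one bounded region, which proves Eq. (7). If condition (6) is dropped, the same proof gives convergence in $\|\cdot\|_1$.

Now let the box be the unit cube. We denote by $\mathcal A_\tau$ the class of admissible maps $\Psi$ of its phase space into itself with the following property. For every $f$ and $\varepsilon>0$, some wall process $\Phi$ of duration less than $\tau+\varepsilon$ satisfies $\|\Phi f-\Psi f\|<\varepsilon$. This process must begin and end with the unit cube, and keep the pistons within it. The members of $\mathcal A_0$ are called *instantaneous*. Two rules will be used repeatedly.

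(a) If $\Psi_1\in\mathcal A_\sigma$ and $\Psi_2\in\mathcal A_\tau$, then $\Psi_2\Psi_1\in\mathcal A_{\sigma+\tau}$. To see this, first choose a process $\Phi_2$ that approximates $\Psi_2$ on $\Psi_1f$. Then choose $\Phi_1$ with an error that is small compared with the inverse of the operator norm of $\Phi_2$.

(b) If $\Psi_n\in\mathcal A_{\tau_n}$, $\tau_n\to\tau$, and $\Psi_n\to\Psi$ as in Eq. (7), then $\Psi\in\mathcal A_\tau$.

## 4. Velocity reversal by a single piston

Let $d=1$, and let $\kappa(x)$ be bounded and piecewise continuous. Fix $0<\varepsilon<1/4$, and put $a=1-\varepsilon$ and $\lambda=1/a$. Thus $1+\varepsilon<\lambda<4/3$.

We first push the piston from $1$ to $a$ at unit speed, and call the resulting map $P_\varepsilon$. By Eq. (5), it satisfies $|v'|\le\frac43(|v|+2)$. It tends pointwise to the identity as $\varepsilon\to0$.

Next, divide $[\varepsilon,a]$ into *slabs* $I=[y_-,y_+]$ of equal width $h\le\varepsilon^2/2$. For each slab, let $c$ be the midpoint and put

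$$b=y_-y_+/c=c-h^2/(4c).$$

With a small parameter $\delta$, we use the time $s=t/\delta$ and the corresponding velocity $\nu=\delta v$. In these units, the *sweep* consists of three phases.

1. Starting at $s=-a^2$, the piston crosses each slab inward at speed $1/(2c)$. It passes each division point $y$ at $s=-y^2$, and $L=(b-s/c)/2$ on $I$.
2. It moves uniformly from $(s,L)=(-\varepsilon^2,\varepsilon)$ to $(\lambda\varepsilon^2,\lambda\varepsilon)$.
3. It crosses each dilated slab $\lambda I$ outward at speed $1/(2c)+\delta\kappa(c)/2$, and stops at $L=1$. For $\delta=0$, we have $L=(\lambda b+s/c)/2$ on $\lambda I$.

For small $\delta$, the function $L(s)$ is concave on each phase.

Let a particle of velocity $\nu$ be first struck in phase 1, at time $s_1$ and at the point $x$ of the slab $I$. Until it meets the piston again, its position is $|X|$, where

$$X(s)=b-x-s/c-\nu(s-s_1).$$

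The absolute value accounts for the reflection at the fixed wall. We show that, for small $\nu$ and $\delta$, the next collision with the piston occurs inside $\lambda I$ during phase 3.

Take first $\nu=\delta=0$. The line $-X(s)$ meets the line $(\lambda b+s/c)/2$ at $x'=(\lambda+1)b-x$. Since $h/c<\varepsilon/2$,

$$|x'-\lambda c|\le\frac h2+\frac{(\lambda+1)h^2}{4c}<\frac{\lambda h}{2}. \tag{8}$$

So $x'$ is interior to $\lambda I$. At the end of phase 2,

$$|X|\le\frac{\lambda\varepsilon^2}{c}+\frac h2+\frac{h^2}{4c}<\lambda\varepsilon. \tag{9}$$

The middle expression is largest for $c=\varepsilon+h/2$, where the last inequality reduces to $\varepsilon+h<\lambda\varepsilon$. At the end of phase 1, we have $X\ge b-x>-h$ and

$$\varepsilon-X=(x-y_-)+\frac{(y_--\varepsilon)(\varepsilon-h/2)}{c}\ge\frac{\varepsilon(x-\varepsilon)}{2}. \tag{10}$$

The strict inequalities (8), (9) and $X>-h$ hold on finitely many closed slabs. They therefore persist for $|\nu|\le\gamma$ and all small $\delta$, with some $\gamma>0$ independent of $\delta$. The piston speed in phase 1 exceeds $1/2$, so $\nu$ changes the left side of Eq. (10) by at most $2|\nu|(x-\varepsilon)$. That side stays positive for $x>\varepsilon$ if $\gamma<\varepsilon/4$. We also take $\gamma$ below half of every piston speed.

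The function $L-|X|$ is concave on each phase. It vanishes at $s_1$ and at the meeting point in $\lambda I$, and it is positive at the two junctions between phases. Hence it is positive in between, and no other collision with the piston intervenes. The second collision leaves the particle with velocity

$$2\left(\frac1{2c}+\frac{\delta\kappa(c)}2\right)-\left(\frac1c+\nu\right)=\delta\kappa(c)-\nu,$$

which is too small for it to reach the piston again. A particle with $|\nu|\le\gamma$ that is not struck in phase 1 is never struck, and it keeps its speed.

Thus $|v'|\le|v|+\sup|\kappa|$ whenever $|v|\le\gamma/\delta$. For faster particles, Eq. (5) gives

$$|v'|\le|v|+B/\delta\le(1+B/\gamma)|v|,$$

where $B$, the sum in Eq. (5) computed in the time $s$, stays bounded as $\delta\to0$. The sweeps therefore satisfy Eq. (6) with a common $\beta$.

As $\delta\to0$, they converge almost everywhere to the map $\Sigma_\varepsilon$ that is the identity for $x<\varepsilon$ and acts on the slab $I$ as

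$$(x,v)\mapsto\big((\lambda+1)b-x,\ \kappa(c)-v\big). \tag{11}$$

This map is admissible, by Eq. (8). Rule (b) gives $\Sigma_\varepsilon P_\varepsilon\in\mathcal A_\varepsilon$.

Finally, let $\varepsilon\to0$. The maps $\Sigma_\varepsilon P_\varepsilon$ satisfy $|v'|\le\frac43(|v|+2)+\sup|\kappa|$ and converge almost everywhere to $(x,v)\mapsto(x,\kappa(x)-v)$. This map is therefore instantaneous. Taking $\kappa=0$, and then using rule (a), we conclude that *the reversal $R$ and the kicks $K_\kappa$, given by*

$$R(x,v)=(x,-v),\qquad K_\kappa(x,v)=(x,v+\kappa(x)), \tag{12}$$

*are instantaneous.* In particular, free flight $F_t$ in the fixed box and its inverse $RF_tR$ both belong to $\mathcal A_t$.

## 5. Exchange of intervals and of phase-space cells

Let $\pi$ rearrange a finite partition of $(0,1)$ into $m$ intervals by translations. We show that the *interval exchange* $(x,v)\mapsto(\pi x,v)$ is instantaneous.

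Observe first that $P_\varepsilon$, regarded as a map into the unit box, belongs to $\mathcal A_\varepsilon$. It is the limit of the push followed by ever faster withdrawals of the piston, and a receding piston never increases a speed.

Shorten the last interval by $\varepsilon$, so that the intervals fill $(0,a)$. Choose target positions for them in the order prescribed by $\pi$, with equal gaps $\sigma=\varepsilon/(m+1)$ between them and at both ends. Let $\ell_j$ be the required displacements. After $P_\varepsilon$, apply the kick $n\ell_j$ on the $j$th interval and a free flight of duration $1/n$. Then apply the kick $-n\ell_j$ within distance $\sigma/2$ of the $j$th target.

A particle with $|v|<n\sigma/2$ meets no wall and arrives at $(x+\ell_j+v/n,\,v)$. For the other particles, $|v'|\le|v|+2n\le(1+4/\sigma)|v|$. Rule (b) thus applies as $n\to\infty$. The limit changes speeds only through $P_\varepsilon$, so the rule applies again as $\varepsilon\to0$. This gives the interval exchange.

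We next select particles by their velocity. Divide phase space into square *cells* of side $h=2^{-j}$, $j\ge1$. Let $C$ and $C'=C+(\xi,\zeta)$ be distinct cells, and let $\bar x$ be the midpoint of the column of cells that contains $x$. Define $Q$ as the kick $-(x-\bar x)/t$ followed by $F_t$. On the strip $|v|<h/(2t)$ the particles stay in their columns, and

$$Q(x,v)=\big(\bar x+tv,\ v-(x-\bar x)/t\big). \tag{13}$$

The kick acts as a lens: the new position determines both the column and the original velocity.

For small $t$, the strip contains $C$ and $C'$. Their images lie over disjoint intervals $A$ and $A'=A+\xi+t\zeta$, and no other point of the strip is sent over these intervals. Let $H$ translate $A\times\mathbb R$ by $(\xi+t\zeta,\zeta)$, translate $A'\times\mathbb R$ by the opposite vector, and fix all other points. It is a kick followed by an interval exchange, so $Q^{-1}HQ\in\mathcal A_{2t}$.

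By Eq. (13), $Q^{-1}HQ$ acts on the strip exactly as the exchange of $C$ and $C'$. Outside the strip, each lens kick is at most $h/(2t)\le|v|$, so $|v'|\le3|v|+|\zeta|$. Letting $t\to0$, we find that the exchange of $C$ and $C'$ is instantaneous.

Now let $d\ge2$. All the above steps can be performed along one axis, either with the whole piston or with the piston of one channel. The remaining coordinates, and the particles in other channels, move freely with unchanged speeds for a time that tends to zero in the final limit. Hence the pointwise limits and the bounds (6) remain valid.

Let $\theta$ be an exchange of two cells of the $(x_1,v_1)$ plane. Write $\theta[Z_2,\dots,Z_d]$ for the map that applies $\theta$ only when $(x_i,v_i)\in Z_i$ for every $i\ge2$. Using one channel, we obtain $\theta[Z,\dots,Z]$ with $Z=(0,\tfrac12)\times\mathbb R$.

Take any cell $C_2$ of the $(x_2,v_2)$ plane and a cell $C_2'$ in the other half of that plane's position interval. Conjugating by their exchange replaces the first $Z$ by its symmetric difference with $C_2\cup C_2'$. Since $\theta^2$ is the identity, the product of the original and conjugated maps is $\theta[C_2\cup C_2',Z,\dots,Z]$. Sending $C_2'$ to infinite velocity, rule (b) gives $\theta[C_2,Z,\dots,Z]$. Repeating this for the other axes gives $\theta[C_2,\dots,C_d]$.

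We can therefore exchange any two $2d$-dimensional cells that differ in only one pair $(x_i,v_i)$. These exchanges generate all finite permutations. Hence *every permutation of finitely many cells is instantaneous.*

## 6. States that can be reached without heat transfer

Let $\mu_f(z)$ be the phase-space volume of the set where $f>z$, and put

$$D(f,g)=\int_0^\infty|\mu_f(z)-\mu_g(z)|\,dz. \tag{14}$$

The states $f$ and $g$, which may occupy different boxes, are *equimeasurable* if $D(f,g)=0$. In a common box, $\|f-g\|_1$ is the integral over $z$ of the volume of the symmetric difference of $\{f>z\}$ and $\{g>z\}$. Hence $D(f,g)\le\|f-g\|_1$. Since wall processes preserve $\mu_f$, every process from the box of $f$ to that of $g$ satisfies

$$\|\Phi f-g\|_1\ge D(f,g). \tag{15}$$

To show that this bound is sharp, first move the pistons uniformly to their final positions, in as short a time as desired. This turns $f$ into another state with the same $\mu_f$. By rescaling each pair $(x_i,v_i)$, we may then assume that both states occupy the unit cube.

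Let $f_r$ and $g_r$ be the restrictions of $f$ and $g$ to the region $\max_i|v_i|\le r$, with $r$ an integer. Put

$$\rho=\|f-f_r\|+\|g-g_r\|,\qquad\rho_1=\|f-f_r\|_1+\|g-g_r\|_1.$$

Then $\rho\to0$ as $r\to\infty$, and $\rho_1\le\rho/(1+r^2)$.

Approximate $f_r$ and $g_r$ in $L^1$ by nonnegative functions that are constant on the cells of a fine grid. Permute the cells of the region so that the two lists of values have the same order. The level sets of the two step functions are then nested, so their $L^1$ distance equals their distance $D$. For every $\varepsilon>0$, we thus obtain a permutation $\Pi$ with

$$\|\Pi f_r-g_r\|_1\le D(f_r,g_r)+\varepsilon\le D(f,g)+\rho_1+\varepsilon.$$

Since $\Pi$ is the identity outside the region, $\|\Pi f-g\|_1\le D(f,g)+2\rho_1+\varepsilon$. If $D(f,g)=0$, we also have

$$\|\Pi f-g\|\le\rho+(1+dr^2)(\rho_1+\varepsilon)\le(1+d)\rho+(1+dr^2)\varepsilon.$$

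We choose first $r$ large and then $\varepsilon$ small. As $\Pi$ is instantaneous, we arrive at the main result.

*Let $f$ and $g$ be states in any two boxes, in any dimension, and let $\tau>0$. Consider the wall processes from the first box to the second that last less than $\tau$, and in which no piston goes beyond the larger of its initial and final positions. Then*

$$\inf_\Phi\|\Phi f-g\|_1=D(f,g). \tag{16}$$

*If $f$ and $g$ are equimeasurable, then moreover*

$$\inf_\Phi\|\Phi f-g\|=0, \tag{17}$$

*so that the mean work can be made to approach $U(g)-U(f)$. For $d=1$, a single piston suffices.*

A first consequence concerns the least energy attainable in a box of volume $V$. Among sets of phase-space volume $\mu$, the integral of $|v|^2$ is least for a velocity ball filling the box. Its value there is $\frac{d}{d+2}(\omega_dV)^{-2/d}\mu^{1+2/d}$, where $\omega_d$ is the volume of the unit ball. Apply this to each level set of $f$, and use Eq. (17) with the state whose level sets are these balls. We obtain

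$$\inf_\Phi U(\Phi f)=\frac{Nd}{2(d+2)}(\omega_dV)^{-2/d}\int_0^\infty\mu_f(z)^{1+2/d}\,dz. \tag{18}$$

The right side is Gardner's bound [3]. Walls thus extract as much energy as arbitrary Hamiltonian forces acting on the individual particles.

## 7. Arbitrarily slow pistons

The processes above use very fast pistons. We now show that Eq. (16) does not depend on this.

Fix a speed $u>0$, and consider one axis. If the piston recedes forever at speed $u$, the comoving time $\int dt/L^2$ is finite. Each particle therefore ends on a line $x=q+wt$ with $0\le w\le u$. The map $(x,v)\mapsto(q,w)$ is one-to-one and preserves area, so $0<w<u$ almost everywhere. Given $f$ and $\varepsilon$, choose $\eta\in(0,u)$ so that, outside a set of probability less than $\varepsilon$, we have $\eta<w<u$ on every axis.

For large $B$, let each piston recede at speed $u$ until its second intersection with the parabola $L^2=Bt$. This occurs at $L=B/u+O(1)$. Let it then follow the parabola and stop at $L=\Lambda=B/\eta$. The path is concave, and its speed never exceeds $u$.

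A particle with $\eta<w<u$ meets the parabola at a point $X$ satisfying $X=q+wX^2/B$. Thus $X=B/w+O(1)$, and the particle leaves with velocity

$$\frac BX-w=\frac{qB}{X^2}=\frac{qw^2}{B}+O(B^{-2}). \tag{19}$$

It has no further collisions, and it moves by $O(1)$ in the remaining time. To obtain a piecewise linear path, replace the parabola by an inscribed polygon whose vertices are at most $1/B$ apart in $L$. This changes $X$ by $O(B^{-1})$ and the velocity by $O(B^{-2})$.

Call this expansion $E_B$, and let $G(x,v)=(x/\Lambda,\Lambda v)$ map the final box to the unit cube. By Eq. (19), on each axis $GE_B$ converges pointwise to

$$(\eta/w,\ qw^2/\eta),$$

outside the exceptional set. This is a one-to-one, area-preserving function of $(q,w)$. By the unweighted form of Eq. (7), the states $f_B=GE_Bf$ satisfy $\|f_B-f_{B'}\|_1<3\varepsilon$ for all sufficiently large $B$ and $B'$.

Apply the same construction to $Rg$, where $R$ now reverses all velocity components, decreasing the common $\eta$ if necessary. This gives expansions $E'_B$ and states $g_B=GRE_B'Rg$ with the same property. Run backward, the process $E'_B$ has the map $R(E_B')^{-1}R$. It therefore carries $G^{-1}g_B$ exactly to $g$.

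Fix one large value $B_0$. Since $D(f_{B_0},g_{B_0})=D(f,g)$, Eq. (16) provides a process $\Phi$ in the unit cube with $\|\Phi f_{B_0}-g_{B_0}\|_1<D(f,g)+\varepsilon$. The *same* process satisfies

$$\|\Phi f_B-g_B\|_1<D(f,g)+7\varepsilon$$

for all larger $B$.

Multiplying lengths by $\Lambda$ and times by $\Lambda^2$ turns $\Phi$ into a wall process with map $G^{-1}\Phi G$. Its piston speeds are divided by $\Lambda$, so they are below $u$ for large $B$. Perform $E_B$, then this process, and then $E_B'$ backward. The final error is less than $D(f,g)+7\varepsilon$.

We conclude that *for every $u>0$, Eq. (16) also holds for the wall processes whose piston speeds never exceed $u$, with duration and piston excursion unrestricted.* Convergence of the mean work is not claimed in this case.

## 8. Dependence of entropy on volume, and the free expansion

The equilibrium state of volume $V$ and temperature $T$ is

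$$f_{V,T}=\alpha\,e^{-|v|^2/2kT},\qquad\alpha=V^{-1}(2\pi kT)^{-d/2},$$

and $C_V=dNk/2$. For $0<z<\alpha$,

$$\mu_{f_{V,T}}(z)=\omega_d\,\pi^{-d/2}\alpha^{-1}\big[\ln(\alpha/z)\big]^{d/2}. \tag{20}$$

Equilibrium states with the same $VT^{d/2}$ are therefore equimeasurable. By Eq. (17), walls alone can join them, to any accuracy and in arbitrarily short time, with the work of the quasi-static adiabat.

In the spirit of [13], call an equilibrium state *adiabatically accessible* from another if wall processes can make the mean of every bounded phase-space function, and the energy, converge to their values in that state. Label the initial state by $0$ and the final state by $1$.

Every transported density is bounded by $\alpha_0$, and so is every such limit. Hence $\alpha_1\le\alpha_0$ is necessary.

Conversely, suppose that $\alpha_1\le\alpha_0$. Let $g_n$ equal $\alpha_0e^{-|v|^2/2kT_1}$ on $n$ equal, regularly spaced layers filling the fraction $\alpha_1/\alpha_0$ of the final box, and zero elsewhere. Each $g_n$ is equimeasurable with $f_{V_0,T_0}$ and has the energy of $f_{V_1,T_1}$. Moreover, $g_n$ converges weakly to $f_{V_1,T_1}$. By Eq. (17), *the second state is accessible from the first if and only if*

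$$V_1T_1^{d/2}\ge V_0T_0^{d/2}. \tag{21}$$

An entropy that never decreases under this relation must be constant on the curves $VT^{d/2}=\text{const}$. If it equals $C_V\ln T$ at even one volume, it must therefore be given by Eq. (3).

Consider finally a free expansion along the first axis, from $f_{V_1,T}$ into a box of volume $V_2>V_1$. After a time $t$, the state is

$$f_t=(V_2/V_1)\,\chi(x_1-v_1t)\,f_{V_2,T}. \tag{22}$$

Here $\chi$ is the indicator of the original interval, extended to an even function whose period is twice the final length. Let $W(\Phi,t)$ be the mean work of a wall process $\Phi$ that starts at time $t$ and restores the original box.

The state $f_t$ is equimeasurable with $f_{V_1,T}$, which has the same energy and is the minimizer in Eq. (18). Hence

$$\inf_\Phi W(\Phi,t)=0\quad\text{for every }t, \tag{23}$$

and the initial state itself is recovered to any accuracy. One piston suffices, because the transverse factor of $f_t$ is stationary and Eq. (17) can be applied to the axial factor.

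Now keep $\Phi$ fixed and let $t\to\infty$. By the Riemann–Lebesgue lemma for periodic functions, $\chi(x_1-v_1t)$ tends to its mean $V_1/V_2$ against every integrable function (see [14] and [15] for this mixing). The function $|v'|^2f_{V_2,T}$ is integrable, by Eq. (6). Thus $U(\Phi f_t)\to U(\Phi f_{V_2,T})$. By Eqs. (18) and (20), the infimum of the latter is the equilibrium energy at temperature $T(V_2/V_1)^{2/d}$. Therefore

$$\inf_\Phi\lim_{t\to\infty}W(\Phi,t)=C_VT\left[(V_2/V_1)^{2/d}-1\right]>0. \tag{24}$$

Equations (23) and (24) settle the reversibility claim of [1]. A workless return can be approached from the exact state $f_t$, by a process adapted to $t$. It cannot be approached from the equilibrium state that thermodynamics assigns to the expanded gas.

## 9. Conclusion

For a collisionless ideal gas, Liouville's theorem is the only restriction on the states that elastic walls can approach. This remains true if the duration is limited or, separately, if the piston speed is limited. Excluding heat transfer altogether does not remove the volume from the entropy: the resulting order of equilibrium states is exactly the one given by the classical expression.

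The results concern approximation, and no bound on the complexity of the piston motion has been derived. They also rely on the absence of collisions between particles, which would destroy the fine structure of $f_t$ used in Eq. (23). Whether arbitrarily slow pistons can achieve Eq. (17) as well remains open.
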